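\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\Proof}{\noindent\textit{Proof.}\ }
\newcommand{\Remark}{\noindent\textit{Remark.}\ }
\newcommand{\Step}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\qeda}{\hfill$\square$\medskip}
\title{\bf Periodic and chaotic boundary singularities\\ of quasilinear equations with source reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
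\maketitle

\noindent{\small{\bf Abstract} We consider positive solutions of $-{\rm div}(|Du|^{p-2}Du)=u^q$ in a cone of $\R^N$ which vanish on the lateral boundary and have the scale invariant size $r^{-p/(q+1-p)}$. If $p=2$ and $q$ is not the Sobolev exponent, their blow-up limits at the vertex are separable. We prove that this fails for every $p\neq2$ when $N\geq4$: for all but countably many $q>p-1$, some smooth cone carries a non-separable log-periodic solution. If $N\geq6$, a suitable choice of the cone makes the blow-up follow any prescribed finite dimensional flow, up to an arbitrarily small perturbation.}

\section{Introduction}

Since the work of Serrin \cite{Se}, the theory of isolated singularities has aimed at showing that a singular solution is asymptotic to one of a few model solutions. For the equation with source reaction
\begin{equation}\label{LE}
-{\rm div}\left(|Du|^{p-2}Du\right)=u^q,\qquad q>p-1>0,
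\end{equation}
the models for strong singularities come from the invariance under $u\mapsto\lambda^{\beta}u(\lambda\,\cdot)$, where
$$\beta=\beta_q=\frac{p}{q+1-p}.$$
Assume that $p<N$ and that $q$ lies strictly between $N(p-1)/(N-p)$ and the Sobolev exponent $q_c=Np/(N-p)-1$. Then a positive solution with a non-removable interior singularity at $0$ is equivalent to a multiple of $|x|^{-\beta}$. This is due to Gidas and Spruck \cite{GS} for $p=2$, and was recently obtained for all $p$ by Xu and Yang \cite{XY}, using the estimates of Serrin and Zou \cite{SZ}. Oscillating singularities appear at $q=q_c$, see \cite{CGS}, \cite{Ya}.

At a boundary point the model domain is a cone $C_S=\{(r,\sigma):r>0,\ \sigma\in S\}$, where $S$ is a smooth subdomain of $S^{N-1}$, and $u$ vanishes on $\partial C_S\setminus\{0\}$. The scale invariant solutions are the {\it separable} ones, $u=r^{-\beta}\omega(\sigma)$. Bidaut-V\'eron, Jazar and V\'eron \cite{BJV} found a necessary condition for the existence of positive separable solutions, and showed that it is sufficient when $N=2$. Porretta and V\'eron \cite{PV} proved that it is sufficient in any dimension, for $q$ below the Sobolev exponent of dimension $N-1$. The motivation given in \cite{BJV} is the expectation that these solutions describe the behaviour of general singular solutions near the vertex, as they do for $p=2$ and $(N+1)/(N-1)<q<q_c$ at a smooth boundary point \cite{BPV}.

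To formulate this question, let us call {\it strongly singular} a solution $u\in C^2(\overline C_S\setminus\{0\})$ of (\ref{LE}) such that, for some $C>0$,
\begin{equation}\label{two}
C^{-1}r^{-\beta}\,{\rm dist}(\sigma,\partial S)\leq u(r,\sigma)\leq Cr^{-\beta}\,{\rm dist}(\sigma,\partial S)\quad\text{in }C_S.
\end{equation}
Its {\it blow-up limits} are the limits of $\lambda_j^\beta u(\lambda_j\,\cdot)$ along sequences $\lambda_j\to0$. Put
$$\kappa=N-p-p\beta,$$
which vanishes only if $p<N$ and $q=q_c$. When $p=2$, the function $v=r^\beta u$ of the variables $t=\ln r$ and $\sigma$ satisfies
$$
\frac{d}{dt}\int_S\left(\frac{v_t^2-|\nabla'v|^2+\beta(\beta+2-N)v^2}{2}+\frac{v^{q+1}}{q+1}\right)d\sigma=-\kappa\int_Sv_t^2\,d\sigma,
$$
where $\nabla'$ is the gradient on $S^{N-1}$. Hence, if $p=2$ and $q\neq q_c$, all blow-up limits are separable, whatever $S$ is (see \cite{BV}, \cite{BPV} for this argument). For $p\neq2$ the derivative of the natural energy has no sign. In the interior problem Xu and Yang get round this obstacle by proving that the limits are radial, an argument which is not available in a general cone.

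Our first result shows that the obstacle is a real one, and that the expected description is false.\medskip

\noindent{\bf Theorem 1.} {\it Assume $p>1$, $p\neq2$ and $N\geq4$. There exists an at most countable set $\CE=\CE(N,p)$ with the following property. For every $q>p-1$, $q\notin\CE$, there exist a smooth domain $S\subset S^{N-1}$, a number $\lambda>1$ and a strongly singular solution $u$ in $C_S$ such that
$$\lambda^{\beta}u(\lambda x)=u(x)\quad\text{in }C_S,$$
and neither $u$ nor any of its blow-up limits is separable. If $N=4$ one can take $\CE=\{q_c\}$ when $p<4$, and $\CE=\emptyset$ when $p\geq4$.}\medskip

Thus, for $N=4$ and any $q\neq q_c$, the blow-up limits are separable in all smooth cones if and only if $p=2$. Log-periodic boundary singularities were known in the conservative case $p=2$, $q=q_c$; we refer to the account of the work of Wang and Xiong in \cite{AKW}.

One could still hope for a classification with a longer list of models. Our main result shows that the possible behaviours are as varied as those of ordinary differential equations. Let $\CP(S)$ be the set of functions in $C^1(\overline S)$ which are positive in $S$ and vanish on $\partial S$ with nowhere zero normal derivative. For fixed $N,p,q$, we say that a $C^1$ vector field $X$ on $\R^d$ is {\it realizable} if, for every closed ball $B\subset\R^d$ and every neighbourhood of $X$ in $C^1(B;\R^d)$, there exist a field $\tilde X$ in this neighbourhood, a smooth domain $S\subset S^{N-1}$, a number $\delta>0$ and a $C^1$ embedding $\Phi:B\to\CP(S)\subset C^1(\overline S)$ such that
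\begin{equation}\label{real}
u(r,\sigma)=r^{-\beta}\,\Phi\big(z(\delta\ln(1/r))\big)(\sigma)
\end{equation}
is a solution of (\ref{LE}), of class $C^2$ up to the lateral boundary, whenever $z$ is a solution of $z'=\tilde X(z)$ with values in $B$.\medskip

\noindent{\bf Theorem 2.} {\it Assume $p>1$, $p\neq2$, $N\geq6$, and $q>p-1$, $q\notin\CE$. Then, for every $d\geq1$, every $C^1$ vector field on $\R^d$ is realizable.}\medskip

Here the equation and the dimension $N$ are fixed, and only the cone depends on $X$. Every structurally stable behaviour therefore occurs. We give one example.\medskip

\noindent{\bf Corollary 1.} {\it Let $N,p,q$ be as in Theorem 2, and let $M$ be a compact manifold carrying a transitive Anosov flow. Then some smooth cone $C_S$ carries infinitely many log-periodic strongly singular solutions, distinct modulo scaling, and also a strongly singular solution $u$ such that the limit set of $r^\beta u(r,\cdot)$ in $C^1(\overline S)$, as $r\to0$, is homeomorphic to $M$. None of these solutions has a separable blow-up limit.}\medskip

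Geodesic flows of compact hyperbolic manifolds show that this limit set can have arbitrarily large dimension.

Our domains $S$ are perturbations of a band around a product of two spheres. They are not convex, and our results leave open the case of a half-space, as well as the dimensions $N=2,3$. We choose the band so that a separable solution is degenerate in two families of directions at once, and we reduce the equation to a centre manifold, following Kirchg\"assner \cite{Ki} and Mielke \cite{Mi}. A deformation of the band couples the two families. The key point is identity (\ref{key}), which shows that this coupling is not symmetric as soon as $(p-2)\kappa\neq0$. The realization of vector fields on centre manifolds was developed for parabolic equations, with the nonlinearity at one's disposal, by Pol\'a\v cik \cite{Po} and Dancer and Pol\'a\v cik \cite{DP}. The passage through quadratic systems with fast variables follows an idea used by Vakulenko \cite{Va}.\smallskip

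\noindent The plan is the following: 1- Introduction. 2- Separable solutions in a band. 3- Interaction of the degenerate modes. 4- The reduced dynamical system. 5- The case $N\geq5$. 6- The case $N=4$.

\section{Separable solutions in a band}

\subsection{The equation on the cylinder}

From now on $p\neq2$, and $\alpha\in(0,\min\{1,p-1\})$ is a fixed H\"older exponent. We set
$$\e=1/\beta,\qquad b=p-1-\e(N-p),\qquad\nabla=\e\nabla',$$
so that $q=p-1+p\e$ and $1+b=-\e\kappa$. Write $u=r^{-\beta}e^{\ell(t,\sigma)}$ with $t=\ln r$, and put $P=(\e\ell_t-1,\nabla\ell)$ and $(A_0,A')=|P|^{p-2}P$. Then (\ref{LE}) becomes
\begin{equation}\label{cyl}
\e\,\partial_tA_0+\nabla\cdot A'+\e(N-p)A_0+(p-1)|P|^p+V=0,\qquad V=\e^pe^{p\e\ell}.
\end{equation}
We shall use three even functions of a real variable $\zeta$:
\begin{equation}\label{sac}
s=(1+\zeta^2)^{(p-2)/2},\qquad a=(\zeta s)_\zeta=s\,\frac{1+(p-1)\zeta^2}{1+\zeta^2},\qquad\chi=p+\frac{(p-2)(1+b)}{1+(p-1)\zeta^2}.
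\end{equation}
They satisfy $\big(s((p-1)\zeta^2+b)\big)_\zeta=a\chi\zeta$. If $\ell$ does not depend on $t$, and these functions are evaluated at $|\nabla\ell|$, equation (\ref{cyl}) reads
\begin{equation}\label{F}
\CF(\ell):=\nabla\cdot(s\nabla\ell)+s\left((p-1)|\nabla\ell|^2+b\right)+V=0.
\end{equation}
Denoting by ${\bf a}$ the derivative of $s\nabla\ell$ with respect to $\nabla\ell$, we have
\begin{equation}\label{F'}
\CF'(\ell)\psi=\nabla\cdot({\bf a}\nabla\psi)+\chi\nabla\ell\cdot{\bf a}\nabla\psi+p\e V\psi.
\end{equation}
The drift $\chi\nabla\ell$ is a gradient when $(p-2)\kappa=0$, since $\chi$ is then constant. It is also a gradient for the solutions that we now construct, but it ceases to be one when their domain is deformed.

\subsection{Construction of the profiles}

Let $N=n_1+n_2$ with $n_1,n_2\geq2$, and write $\sigma=(\sigma_1\cos\theta,\sigma_2\sin\theta)$ with $\sigma_i\in S^{n_i-1}$. The volume element is $J\,d\theta\,d\sigma_1d\sigma_2$, where $J=\cos^{n_1-1}\theta\,\sin^{n_2-1}\theta$. Given $\theta_0\in I=[\pi/8,3\pi/8]$ and $m\geq0$, we put $\theta=\theta_0+\e\tau$, we denote $d/d\tau$ by a prime, and we solve
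\begin{equation}\label{w}
(J\Omega w')'+J\left(b\,\Omega w+mw^q\right)=0,\qquad\Omega=(w^2+w'^2)^{(p-2)/2},\qquad w(0)=1,\quad w'(0)=0.
\end{equation}
This problem also makes sense for $\e=0$. In terms of $\zeta=-w'/w$ and $V=mw^{p\e}$, the equation is
\begin{equation}\label{zeta}
a\zeta'=s\left((p-1)\zeta^2+b-\zeta J'/J\right)+V.
\end{equation}
If $\e,m>0$ and $\omega=(m\beta^p)^{1/(p\e)}w$, then $\ell=\ln\omega$ solves (\ref{F}).

\begin{lemma}\label{band}
Let $\e_1>0$. There exist $\e_0\in(0,\e_1)$ and $m_1>0$ such that the following holds on
$$\CR=\left\{(\e,m,\theta_0)\in[0,\e_1]\times[0,\infty)\times I:\ \e\leq\e_0\ \text{ or }\ m\geq m_1\right\}.$$
(i) $w$ is positive between two simple zeros $\tau_-<0<\tau_+$, and $\zeta'>0$ there.\\
(ii) $\tau_+-\tau_-$ is bounded and tends uniformly to $0$ as $m\to\infty$. Moreover $\e(\tau_+-\tau_-)\leq\pi/16$.\\
(iii) $\tau_\pm$ and $w\in C^{2,\alpha}$ depend analytically on $(\e,m,\theta_0)$ in a neighbourhood of $\CR$, if functions are transported to $[-1,1]$ by the homography which sends $\tau_-,0,\tau_+$ to $-1,0,1$.
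\end{lemma}

\Proof As long as $|\theta-\theta_0|\leq\pi/16$ we have $|J'/J|\leq C\e$. Since $a/s$ lies between two positive constants, (\ref{zeta}) gives
$$\zeta'\geq c(1+\zeta^2)-C\e+V/a.$$
If $\e\leq\e_0$ is small, $\zeta'\geq c(1+\zeta^2)/2$, and $\zeta$ blows up on both sides of $0$ within a bounded distance. For general $\e\leq\e_1$, fix a large number $Z$. While $|\zeta|\leq Z$ and $|\tau|\leq1/Z$ we have $w\geq e^{-1}$, hence $\zeta'\geq Z^2$ if $m$ is large enough. Once $|\zeta|\geq Z$ we have $\zeta'\geq c\zeta^2/2$. Thus $\zeta$ blows up within distance $C/Z$. In both cases $0<w\leq1$, and (\ref{w}) yields $|w''|\leq C_m(w+|w'|)$. Therefore $w^2+w'^2$ stays between two positive constants, and the blow-up points are simple zeros of $w$. This proves (i) and (ii).

Consider functions $w\in C^{2,\alpha}[-1,1]$ which are positive inside and have simple zeros at $\pm1$. Each is the product of $1-x^2$ and of a positive $C^{1,\alpha}$ function, so $(w,q)\mapsto w^q\in C^\alpha$ is analytic for $q>\alpha$. Hence (\ref{w}) is an analytic equation for $(w,\tau_-,\tau_+)$, whose linearization is Fredholm of index $0$. An element of the kernel gives, in the variable $\tau$, a solution of the linearized differential equation with zero Cauchy data at $0$. This solution vanishes, and its end values are $-w'(\tau_\pm)\dot\tau_\pm$, where $\dot\tau_\pm$ are the variations of $\tau_\pm$. The kernel is therefore trivial, and (iii) follows from the implicit function theorem.\qeda

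For $\e,m>0$ we obtain a positive separable solution $r^{-\beta}\omega$ in the cone over the band $S_0=\{\tau_-<\tau<\tau_+\}$. Its gradient never vanishes, so the equation is uniformly elliptic near it.

\subsection{The linearized equation}

Put
$$g=J\exp\left(-\int_0^\tau\zeta\chi\,d\tau\right).$$
Because $\zeta(\chi-p)$ is bounded, $g$ is comparable to $w^p$, uniformly on $\CR$. For given parameters, $ga$ and $gs$ are comparable to $w^2$.

Let $\CH^i_j$ be the space of real spherical harmonics of degree $j$ on $S^{n_i-1}$, with eigenvalue $\Lambda^i_j=j(j+n_i-2)$. We say that $h(\tau)Y(\sigma_1,\sigma_2)$ has {\it type} $(j,l)$ if $Y\in\CH^1_j\otimes\CH^2_l$. By (\ref{F'}), the operator $L=\CF'(\ln\omega)$ preserves types and is formally symmetric for the measure $g\,d\tau\,d\sigma_1d\sigma_2$. The equation $L(hY)=0$ is
\begin{equation}\label{mode}
(gah')'=g\,(s\gamma-p\e V)\,h,
\end{equation}
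with the {\it potential}
$$\gamma=\gamma_{j,l}=\e^2\left(\frac{\Lambda^1_j}{\cos^2\theta}+\frac{\Lambda^2_l}{\sin^2\theta}\right).$$
Since $(J'/J)'=-\gamma_{1,1}$, differentiation of (\ref{zeta}) shows that
\begin{equation}\label{rot}
\zeta\ \text{ solves (\ref{mode}) with }\gamma=\gamma_{1,1}.
\end{equation}

Written for the unknown $wh$, (\ref{mode}) is the linearization of (\ref{w}) with an additional regular term. Its coefficients are H\"older continuous, except for an integrable multiple of $w^{q-1}$. Thus $wh\in C^1[\tau_-,\tau_+]$ for every solution. A solution $h$ is bounded if and only if $wh$ vanishes at $\tau_\pm$, and then $wh\in C^{2,\alpha}$ and $h\in C^{1,\alpha}$. We call the type $(j,l)$ {\it degenerate} if (\ref{mode}) has a nonzero bounded solution for $\gamma=\gamma_{j,l}$.

Define
\begin{equation}\label{Gam}
\Gamma_1=\max_{wh\in H^1_0\setminus\{0\}}\frac{\int g\,(p\e Vh^2-ah'^2)\,d\tau}{\int gs\,h^2\cos^{-2}\theta\,d\tau},
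\end{equation}
and define $\Gamma_2$ in the same way with $\sin\theta$ in place of $\cos\theta$. These are principal Sturm--Liouville eigenvalues, hence simple ones. The maximizers $h_1,h_2$, normalized by $h_i(0)=1$, are positive on $[\tau_-,\tau_+]$. They solve (\ref{mode}) with the respective potentials
$$\gamma_1=\Gamma_1/\cos^2\theta,\qquad\gamma_2=\Gamma_2/\sin^2\theta.$$
By simplicity, $\Gamma_i$ and $h_i\in C^{1,\alpha}$ are analytic functions of the parameters.

\begin{lemma}\label{G}
We have $\Gamma_i=\e mG_i$, where $G_i$ is analytic and positive on $\CR$, and $mG_i\to\infty$ uniformly as $m\to\infty$. Moreover $G_2/G_1=\tan^2\theta$ for some $\theta\in[\theta_0+\e\tau_-,\theta_0+\e\tau_+]$.
\end{lemma}

\Proof If $\e m=0$, then $\Gamma_i=0$ and $h_i=1$. This gives the factorization, and by continuity we may assume $\e m>0$ in what follows. Taking $h=1$ in (\ref{Gam}), and then multiplying (\ref{w}) by $w$, we get
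$$mG_i\geq c\,\frac{\int Jw^pV}{\int Jw^ps}=c\left(\frac{\int Jw^ps\zeta^2}{\int Jw^ps}-b\right).$$
The inequality shows that $G_i$ is locally bounded away from $0$. Poincar\'e's inequality reads $\int w^p\leq(\tau_+-\tau_-)^p\int w^p|\zeta|^p$, so the mean value of $|\zeta|^p$ for the weight $Jw^p$ tends to infinity with $m$. As $|\zeta|\to\infty$ we have $s\zeta^2\sim|\zeta|^p$ and $s=o(|\zeta|^p)$. Hence the last quotient tends to infinity. The final assertion follows by comparing the denominators which define $\Gamma_1$ and $\Gamma_2$.\qeda

We say that the band is {\it $k$-resonant} if $\e>0$ and $\Gamma_i=\e^2\Lambda^i_k$ for $i=1,2$. Then $\gamma_1=\gamma_{k,0}$, $\gamma_2=\gamma_{0,k}$, and both types $(k,0)$ and $(0,k)$ are degenerate.

\section{Interaction of the degenerate modes}

\subsection{The defect of symmetry}

Let $\varphi_0,\psi,\varphi$ be finite sums of separated solutions of $L\,\cdot=0$, with $\varphi_0$ and $\varphi$ bounded. We set
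$$T(\varphi_0,\psi,\varphi)=\int g\,\varphi_0\,\CF''(\ln\omega)[\psi,\varphi]\,d\tau\,d\sigma_1d\sigma_2.$$
Differentiate (\ref{F'}) in the direction $\psi$, denote this derivative by a dot, and integrate by parts using $\chi\nabla\ln\omega=\nabla\ln(g/J)$. There is no boundary term, since $g\dot{\bf a}=O(w)$. We obtain
$$T=\int g\left(-\nabla\varphi_0\cdot\dot{\bf a}\nabla\varphi+\varphi_0\,(\chi\nabla\ell)^{\textstyle\cdot}\cdot{\bf a}\nabla\varphi+p^2\e^2V\varphi_0\psi\varphi\right).$$
Suppose that the three functions are $f_0Y_0$, $f_1Y_1$, $f_2Y_2$, with potentials $\gamma^{(0)},\gamma^{(1)},\gamma^{(2)}$, and put
$$\mu_j=\tfrac12\big(\gamma^{(0)}+\gamma^{(1)}+\gamma^{(2)}\big)-\gamma^{(j)}.$$
For fixed $\tau$ we have $\int Y_0\nabla Y_1\cdot\nabla Y_2=\mu_0\int Y_0Y_1Y_2$, and similarly after permutation of the indices. Consequently
\begin{equation}\label{T}
T(f_0Y_0,f_1Y_1,f_2Y_2)=[f_0,f_1,f_2]\int Y_0Y_1Y_2\,d\sigma_1d\sigma_2,
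\end{equation}
where
\begin{equation}\label{br}
\begin{aligned}
{[f_0,f_1,f_2]}=\int_{\tau_-}^{\tau_+}g\,\Big(&a_\zeta f_0'f_1'f_2'+s_\zeta\left(\mu_0f_0'f_1f_2+\mu_1f_0f_1'f_2+\mu_2f_0f_1f_2'\right)\\
&+a\,(\zeta\chi)_\zeta\,f_0f_1'f_2'+\left(s\chi\mu_0+p^2\e^2V\right)f_0f_1f_2\Big)\,d\tau.
\end{aligned}
\end{equation}
We take (\ref{br}) as a definition at every point of $\CR$, resonant or not. Besides $h_1$ and $h_2$, we need the following solutions of (\ref{mode}):
$$
\begin{array}{lll}
h_0:&\gamma=0,&h_0(0)=1,\ h_0'(0)=0;\\
h_+:&\gamma=\gamma_1+\gamma_2,&h_+(0)=1,\ h_+'(0)=0;\\
h_-:&\gamma=\gamma_1+\gamma_2,&h_-(0)=0,\ h_-'(0)=1.
\end{array}
$$
With $I_i=\int gs^2a^{-1}h_i^2\,d\tau$, we put
\begin{gather*}
B_i=\frac{[h_i,h_i,h_i]}{2I_i},\qquad d_i=\frac{[h_i,h_0,h_i]}{I_i},\\
c_1^\pm=[h_1,h_\pm,h_2],\qquad c_2^\pm=[h_2,h_\pm,h_1],\qquad D=c_1^+c_2^--c_1^-c_2^+.
\end{gather*}
In (\ref{br}) the coefficient of $f_1$ is $O(w)$ and that of $f_1'$ is $O(w^2)$. The bracket is thus a continuous trilinear form of $(f_0,wf_1,f_2)\in(C^1)^3$, and it depends analytically on the parameters. Hence all the quantities just defined are analytic on $\CR$.

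\begin{lemma}\label{anti}
If the band is $k$-resonant with $k\geq2$, and $\kappa\neq0$, then $c_1^-\neq c_2^-$.
\end{lemma}

\Proof Introduce the Wronskians $\CJ=ga(h_1h_2'-h_2h_1')$ and $W=ga(\zeta h_-'-\zeta'h_-)$. By (\ref{mode}) and (\ref{rot}),
\begin{equation}\label{wr}
\CJ'=gs\,(\gamma_2-\gamma_1)h_1h_2,\quad\CJ(\tau_\pm)=0,\qquad W'=gs\,(\gamma_{k,k}-\gamma_{1,1})\,\zeta h_-,\quad W(0)=0.
\end{equation}
The first line of (\ref{br}) and the term containing $V$ are symmetric in the two outer functions. Therefore $c_1^--c_2^-=\int\big((\zeta\chi)_\zeta h_-'\CJ+\chi h_-\CJ'\big)$. Since $h_-\CJ=O(w)$, an integration by parts gives
\begin{equation}\label{key}
c_1^--c_2^-=\int_{\tau_-}^{\tau_+}\chi_\zeta\,\frac{W\CJ}{ga}\,d\tau
=2(p-1)(p-2)\,\e\kappa\int_{\tau_-}^{\tau_+}\frac{\zeta\,W\CJ}{ga\,(1+(p-1)\zeta^2)^2}\,d\tau.
\end{equation}
The function $\gamma_2-\gamma_1$ is strictly decreasing, so $\CJ>0$ in $(\tau_-,\tau_+)$. On the right of $0$, as long as $h_->0$ we have $W>0$, so $h_-/\zeta$ increases and $h_-$ cannot vanish. Thus $W>0$ in $(0,\tau_+)$. In the same way $W<0$ in $(\tau_-,0)$. Hence the last integrand is positive for $\tau\neq0$.\qeda

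\subsection{Choice of the band}

\begin{prop}\label{choice}
There exists an at most countable set $\CE$, containing $q_c$ if $p<N$, such that for $q>p-1$, $q\notin\CE$, and every sufficiently large $k$, there is a $k$-resonant band for which $(k,0)$ and $(0,k)$ are the only degenerate types, and
\begin{equation}\label{nz}
B_1\,d_1\,d_2\,(d_1+d_2)\,D\neq0.
\end{equation}
\end{prop}

\Proof We verify these properties for $q$ close to $p-1$ and propagate them by analyticity. A similar continuation in the exponent is used in \cite{AKW}. It is enough to prove that, for each integer $\e_1$ and each $k$ large enough in terms of $\e_1$, such a band exists for all but countably many $\e\in(0,\e_1)$.

\Step{Step 1. A path of resonant bands.} Consider in $\CR$ the analytic system
\begin{equation}\label{sys}
mG_1=\e\Lambda^1_k,\qquad\Lambda^1_kG_2=\Lambda^2_kG_1.
\end{equation}
For $\e>0$ it expresses $k$-resonance. Define $\theta_k\in(0,\pi/2)$ by $\tan^2\theta_k=\Lambda^2_k/\Lambda^1_k$, so that $\theta_k\to\pi/4$. By Lemmas \ref{band} and \ref{G}, the solution set of (\ref{sys}) is compact, and $|\theta_0-\theta_k|\leq\pi/16$ on it. For large $k$ it avoids the compact set $\CR\cap\{\e\geq\e_0,\ m\leq m_1\}$. It therefore meets $\partial\CR$ only on $\{\e=\e_1\}$ and at the point $(0,0,\theta_k)$. Since $G_2/G_1=\tan^2\theta_0$ when $\e=0$, the implicit function theorem applies at this point. Nearby, the solutions form a single analytic arc, parametrized by $\e$, on which $m\sim\e\Lambda^1_k/G_1$. We call it the initial arc.

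We use the following classical fact (see \cite{Da}, \cite{BT}). For an analytic map from an open subset of $\R^3$ to $\R^2$, the closure of the set of zeros at which the rank is $2$ is, near each of its points, a finite union of injectively and analytically parametrized open arcs, which meet only at that point. The initial arc can thus be continued analytically, in a unique way, through every point that it reaches. Since continuation is unique in both directions and the initial point is regular, the resulting path cannot run twice along the same arc or come back to $\{\e=0\}$. By compactness it reaches $\{\e=\e_1\}$ after finitely many arcs.

An analytic function which is not identically zero on the initial arc has finitely many zeros on this path. By the analytic Fredholm theorem, a type which is not degenerate all along the initial arc is degenerate at finitely many points of the path. As there are countably many types, it remains to examine the initial arc.

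\Step{Step 2. The other types.} Suppose that a fixed type $(j,l)$ is degenerate along the initial arc, with bounded solution $h$. As $\e\to0$, a suitable normalization of $h$ tends to $1$, and so does $h_1$. Integrate (\ref{mode}) for $h$ and for $h_1$, divide by $\e^2$ and let $\e\to0$. We find
$$\frac{\Lambda^1_j}{\cos^2\theta_k}+\frac{\Lambda^2_l}{\sin^2\theta_k}=\frac{\Lambda^1_k}{\cos^2\theta_k}=\frac{\Lambda^2_k}{\sin^2\theta_k},$$
that is, $\Lambda^1_j/\Lambda^1_k+\Lambda^2_l/\Lambda^2_k=1$. Unless $(j,l)$ is $(k,0)$ or $(0,k)$, the potential $\gamma_{j,l}$ is then a strict convex combination of $\gamma_1$ and $\gamma_2$. Consider the quadratic form
\begin{equation}\label{quad}
\int g\left(ah'^2+(s\gamma-p\e V)h^2\right)d\tau.
\end{equation}
For $\gamma=\gamma_i$ it is nonnegative and vanishes only on multiples of $h_i$. For $\gamma=\gamma_{j,l}$ it vanishes at $h$. So $h$ is proportional to both $h_1$ and $h_2$, which is impossible because $\gamma_1\not\equiv\gamma_2$.

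\Step{Step 3. The coefficients.} Put $\Gamma=\e m$. In this step $\e$ and $m$ are small, and constants do not depend on $k$. When $\Gamma=0$, the functions $h_0,h_1,h_2,h_+$ are all equal to $1$. By analyticity, $h_1-1$, $h_2-1$, $w(h_0-1)$ and $w(h_+-1)$ are $O(\Gamma)$ in $C^1$. Also $\gamma_1$ and $\gamma_2$ are comparable to $\Gamma$. Hence (\ref{br}) gives
\begin{gather*}
[h_1,h_1,h_1]=\frac12\int gs\chi\gamma_1+O(\Gamma^2+\e\Gamma),\qquad c_1^+=\int gs\chi\gamma_2+O(\Gamma^2+\e\Gamma),\\
[h_i,h_0,h_i]=\e\Gamma\left(p^2\int g\,w^{p\e}+O(m)\right).
\end{gather*}
At $\e=0$ we have $\chi=p(p-1)s/a\geq c>0$. Therefore $B_1,d_1,d_2>0$ and $c_1^+\geq c\Gamma$.

To estimate $D$, replace the relation $\theta=\theta_0+\e\tau$ by $\theta=\theta_0+\hat\e\tau$, with an independent parameter $\hat\e$, in (\ref{w}), in the definition of $\Gamma_i$ and in that of $\gamma_i$. The $c_i^\pm$ become analytic functions of $(\e,m,\hat\e,\theta_0)$ near $\{0\}^3\times I$, which do not involve $k$. They vanish when $\e m=0$. The change $(\tau,\hat\e)\mapsto(-\tau,-\hat\e)$ shows that $c_i^+$ is even and $c_i^-$ is odd in $\hat\e$. If $\hat\e=0$, then $\gamma_1=\gamma_2$ and $h_1=h_2$, so $c_1^+=c_2^+$. Returning to $\hat\e=\e$, we obtain
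$$|c_1^-|\leq C\Gamma\e,\qquad|c_1^+-c_2^+|\leq C\Gamma\e^2.$$
On the initial arc we have $\gamma_{k,k}-\gamma_{1,1}\geq\gamma_{k,k}/2\geq c\Gamma$ and $(\gamma_2-\gamma_1)'\leq-c\Gamma\e$. By (\ref{wr}), it follows that $W\geq c\Gamma$ and $\CJ\geq c\Gamma\e$ on a fixed compact subinterval of $(0,\tau_+)$. Since $\e\kappa\to-p$ and the integrand in (\ref{key}) is nonnegative, $|c_1^--c_2^-|\geq c\Gamma^2\e$. Finally $\Gamma\geq c\,k^2\e^2$ on the arc, whence
$$|D|=\left|c_1^+(c_2^--c_1^-)+c_1^-(c_1^+-c_2^+)\right|\geq c\Gamma^3\e-C\Gamma^2\e^3\geq\Gamma^2\e^3(c'k^2-C).$$
This is positive for large $k$, which ends the proof.\qeda

\section{The reduced dynamical system}

\subsection{Deformation of the band}

In this section we fix a band with $\e,m>0$, and we assume $\kappa\neq0$. With the divergence and gradient of $\R\times S^{N-1}$, the linearization of (\ref{cyl}) at $\ln\omega$ is
$$\psi\mapsto\e^2e^{-\kappa t}\omega^{-p}\,{\rm div}\left(e^{\kappa t}\omega^p\,\mathbb A\,{\rm grad}\,\psi\right)+p\e V\psi,\qquad\mathbb A=s\left({\rm Id}+(p-2)\frac{P\otimes P}{|P|^2}\right).$$
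The $(t,\theta)$ block of $\mathbb A$ has determinant $(p-1)s^2$, with $\mathbb A_{\theta\theta}=a$ and $\mathbb A_{t\theta}=(p-2)s\zeta/(1+\zeta^2)$. To remove the mixed term we redefine the time variable by
$$t=\ln r-\varrho,\qquad\varrho=\e\int_0^\tau\frac{(p-2)\zeta}{1+(p-1)\zeta^2}\,d\tau\in C^{2,\alpha}[\tau_-,\tau_+].$$
Since $g=Jw^pe^{\kappa\varrho}$, the linearized operator becomes
\begin{equation}\label{lin}
H(\psi_{tt}+\kappa\psi_t)+L\psi,\qquad H=(p-1)\e^2s^2/a.
\end{equation}

Let $\CD$ be a finite dimensional space spanned by functions $f(\tau)Y(\sigma_1,\sigma_2)$ of various types, with $f$ affine. For small $\eta\in\CD$, the map $\Theta_\eta(\tau,\sigma_1,\sigma_2)=(\tau+\eta,\sigma_1,\sigma_2)$ sends $S_0$ onto a smooth domain $S_\eta$. We look for solutions in $C_{S_\eta}$ of the form
\begin{equation}\label{ans}
u(r,\Theta_\eta\sigma)=r^{-\beta}\big(\omega(\sigma)+U(\ln r-\varrho(\sigma),\sigma)\big),\qquad U=0\ \text{ on }\R\times\partial S_0.
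\end{equation}
After division by the coefficient of $U_{tt}$, equation (\ref{LE}) takes the form
\begin{equation}\label{U}
U_{tt}+\kappa U_t+\CA U=\CN(\eta,U,U_t),\qquad\CA U=\omega H^{-1}L(U/\omega).
\end{equation}
Here $\CN$ and its first derivatives with respect to $(U,U_t)$ vanish at the origin. Writing $(\omega+U)^q=\omega^q(1+U/\omega)^q$, we see that $\CN$ is a smooth map, with values in $C^\alpha$, of $\eta$ and of the small $C^\alpha$ functions $U/\omega$, $\nabla U$, $\nabla^2U$, $U_t$, $\nabla U_t$.

The operator $\CA$ is uniformly elliptic. With the Dirichlet condition, it is self-adjoint with compact resolvent for the scalar product
$$\langle\omega\varphi,\omega\psi\rangle=\int gH\varphi\psi\,d\tau\,d\sigma_1d\sigma_2,$$
which is equivalent to that of $L^2(S_0)$. Let $E$ be its kernel and $\Pi$ the orthogonal projection onto $E$. The next statement is a centre manifold theorem in the spirit of \cite{Ki}, \cite{Mi}. We include a proof adapted to our setting.

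\begin{prop}\label{cm}
There exist $C^3$ maps $Z$ and $\CU$, defined near the origin of $E\times\CD$, with values in $E$ and in $\{U\in C^{2,\alpha}(\overline S_0):U=0\text{ on }\partial S_0\}$ respectively, such that $U(t)=\CU(\xi(t),\eta)$ solves (\ref{U}) whenever $d\xi/dt=Z(\xi,\eta)$. At the origin $Z$, $D_\xi Z$ and $\CU$ vanish, and $D_\xi\CU$ is the inclusion of $E$. Furthermore
\begin{equation}\label{Z}
\kappa Z=\Pi\,\CN(\eta,\CU,D_\xi\CU\,Z),
\end{equation}
and $D_\eta\CU(0,0)$ preserves types.
\end{prop}

\Proof For $\nu\geq0$ put $\|f\|_\nu=\sup_{j\in\mathbb Z}e^{-\nu|j|}\|f\|_{C^\alpha([j,j+2]\times\overline S_0)}$. Given $f$, consider the linear equations
$$y_t+\kappa y=\Pi f,\qquad v_{tt}+\kappa v_t+\CA v=f-\Pi f,$$
where $y(t)\in E$, $\Pi v=0$, and $v=0$ on $\R\times\partial S_0$. The nonzero eigenvalues $\lambda$ of $\CA$ are real and bounded away from $0$, and $\kappa\neq0$. Hence $|\mu+\kappa|$ and $|\mu^2+\kappa\mu+\lambda|$ are bounded from below in a strip $|{\rm Re}\,\mu|\leq5\nu$, for some $\nu>0$ which we fix. By Fourier transform in $t$, data supported in $[j,j+2]$ produce solutions which decay like $e^{-5\nu|t-j|}$ in local $L^2$ norms. Local $W^{2,r}$ and Schauder estimates improve this to $C^{2,\alpha}$; by Hardy's inequality, the term $\omega^q(v/\omega)$ behaves in these estimates like a first order term. Summing over a partition of unity, we obtain solution operators $f\mapsto y,v$ which are bounded from $\|\cdot\|_{\nu'}$ to the corresponding weighted $C^{2,\alpha}$ norm for $0\leq\nu'\leq4\nu$. They commute with translations in $t$.

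Let ${\bf c}:E\to E$ be the identity multiplied by a radial cut-off function equal to $1$ on the unit ball, and let ${\bf c}_\rho=\rho\,{\bf c}(\cdot/\rho)$. For $\xi_0\in E$ consider the fixed point problem
\begin{equation}\label{fix}
f=\CN\big(\eta,\ {\bf c}_\rho(\xi)-y/\kappa+v,\ y+v_t\big),\qquad\xi(t)=\xi_0+\frac1\kappa\int_0^t\Pi f.
\end{equation}
The set $\{\|f\|_0\leq\rho\}$ is complete for $\|\cdot\|_\nu$. On this set the right-hand side is $O(|\eta|+\rho^2)$ in $\|\cdot\|_0$, and its linearization in $f$ has norm $O(|\eta|+\rho)$ for each of the norms $\|\cdot\|_{j\nu}$, $1\leq j\leq4$. If $\rho$ and then $\eta$ are small, there is thus a unique fixed point, which is Lipschitz in $(\xi_0,\eta)$ for $\|\cdot\|_\nu$.

On each slab the nonlinear maps in (\ref{fix}) have uniformly bounded derivatives up to order $4$, and a product of $j$ factors bounded in $\|\cdot\|_\nu$ is bounded in $\|\cdot\|_{j\nu}$. Insert Taylor's formula into (\ref{fix}) and invert the linear part. By induction on $j\leq3$, the fixed point has at each $(\xi_0,\eta)$ a polynomial expansion of order $j$, with bounded coefficients and a uniform remainder of order $j+1$ in $\|\cdot\|_{(j+1)\nu}$. By the converse of Taylor's theorem it is of class $C^3$ for $\|\cdot\|_{4\nu}$.

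Set $Z(\xi_0,\eta)=\kappa^{-1}\Pi f(0)$ and $\CU(\xi_0,\eta)=\xi_0-y(0)/\kappa+v(0)$. By uniqueness and translation invariance, $\xi_t=Z(\xi,\eta)$ and $U:=\xi-y/\kappa+v=\CU(\xi,\eta)$ at all times. Moreover $U_t=y+v_t$ and $U_{tt}+\kappa U_t+\CA U=f$. Hence (\ref{U}) and (\ref{Z}) hold as long as $|\xi|<\rho$. At the origin $f$ and $D_{\xi_0}f$ vanish, while $D_\eta f=\partial_\eta\CN(0,0,0)$ preserves types. The remaining assertions follow.\qeda

\Remark The construction can be carried out within the functions invariant under a finite group of isometries which preserve $\omega$ and commute with all the $\Theta_\eta$. By uniqueness, an isometry which preserves $\omega$ and this class of functions, and commutes with a given $\Theta_\eta$, also commutes with $Z(\cdot,\eta)$ and $\CU(\cdot,\eta)$.\medskip

To return to the variable $\ln r$, let $\xi(\cdot)$ be the trajectory issued from $\xi_0$, and define
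\begin{equation}\label{Phi}
\Phi_\eta(\xi_0)(\Theta_\eta\sigma)=\omega(\sigma)+\CU\big(\xi(-\varrho(\sigma)),\eta\big)(\sigma).
\end{equation}
Then (\ref{ans}) reads $u=r^{-\beta}\Phi_\eta(\xi(\ln r))$. The right-hand side of (\ref{Phi}) is a $C^1$ function of $(\xi_0,\eta)$ with values in $C^1(\overline S_0)$, and its derivative in $\xi_0$ at the origin is the inclusion of $E$. Hence, for all small $\eta$, $\Phi_\eta$ embeds a fixed small ball of $E$ into $\CP(S_\eta)$.

\subsection{Expansion of the vector field}

Let $\eta^1\in\CD$ contain only nondegenerate types. There is a unique solution of $L\psi=0$ which contains the same types and has the form
\begin{equation}\label{psi}
\psi=\eta^1\zeta+U_1/\omega,\qquad U_1\in C^{2,\alpha}(\overline S_0),\quad U_1=0\ \text{ on }\partial S_0.
\end{equation}
On $\partial S_0$ we have $w\psi=-\eta^1w'$, so the map $\eta^1\mapsto\psi$ is injective. Affine functions of $\tau$ and solutions of (\ref{mode}) both form spaces of dimension $2$. Therefore {\it every} solution of $L\psi=0$ of a nondegenerate type is obtained in this way, provided $\CD$ is large enough.

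\begin{lemma}\label{exp}
Let $\eta^1$ and $\psi$ be as above, let $\eta^2\in\CD$, and let $\omega\varphi,\,\omega\varphi_0\in E$. As $\delta\to0$, the expression
$$-\kappa\,\delta^{-2}\left\langle Z(\delta\omega\varphi,\ \delta\eta^1+\delta^2\eta^2),\ \omega\varphi_0\right\rangle$$
converges, in $C^1_{\rm loc}$ with respect to $\varphi$, to
\begin{equation}\label{lim}
\frac12T(\varphi_0,\varphi,\varphi)+T(\varphi_0,\psi,\varphi)+\int\Big[ga\zeta'\,\eta^2\varphi_0\Big]_{\tau_-}^{\tau_+}d\sigma_1d\sigma_2+R(\eta^1,\varphi_0),
\end{equation}
where $R$ depends neither on $\varphi$ nor on $\eta^2$.
\end{lemma}

\Proof The types of $\eta^1$ do not occur in $E$, so (\ref{Z}) gives $Z=O(\delta^2)$. Since $Z$ is $C^3$, it suffices to identify the pointwise limit. Along the flow $U_t=O(\delta^2)$ and $U_{tt}=O(\delta^3)$. By (\ref{U}) and (\ref{Z}), the function $F=\CA\,\CU-\CN(\eta,\CU,0)$ then satisfies
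$$F=O(\delta^2),\qquad-\kappa Z=\Pi F+O(\delta^3).$$
On the other hand, by the definition of (\ref{U}),
$$F=\omega H^{-1}(1+O(\delta))\,\CF(\ell)\circ\Theta_\eta,\qquad\text{where }\ \ell=\ln(\omega+\CU)\circ\Theta_\eta^{-1}.$$
The term of order $\delta$ in $\CF(\ell)$ must vanish. Hence, in the interior of $S_0$,
$$\ell=\ln\omega+\delta(\varphi+\psi)+\delta^2\ell_2+\dots$$
with $\psi$ given by (\ref{psi}), and the limit that we seek is
$$\int g\,\varphi_0\left(\tfrac12\CF''(\ln\omega)[\varphi+\psi,\varphi+\psi]+L\ell_2\right).$$
Expanding $\Theta_\eta^{-1}$, we see that $\ell_2$ is the sum of $\eta^2\zeta$, of $-\eta^1\varphi_\tau$, of a function in $C^1(\overline S_0)$, and of a function which depends only on $\eta^1$. Since $L\varphi_0=0$, Green's formula reduces the contribution of each summand $f$ to the boundary values of $ga(\varphi_0f_\tau-f\varphi_{0,\tau})$. The first summand gives the third term of (\ref{lim}). The second and the third give nothing, because they are bounded, their $\tau$-derivatives are $O(1/w)$, and $ga=O(w^2)$. The last one, together with $\frac12\CF''[\psi,\psi]$, gives $R$.\qeda

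Because $\zeta'\sim\zeta^2$ near $\tau_\pm$, the function $ga\zeta'$ has a positive finite limit at both ends.

\section{The case $N\geq5$}

In this section $n_1=3$, $n_2=N-3$, and $q\notin\CE$, where $\CE$ is the set of Proposition \ref{choice}. We denote by $Q_i(Y)$ the orthogonal projection of $Y^2$ onto $\CH^i_k$.

\subsection{A family of realizable fields}

\begin{prop}\label{fam}
Let $k$ be large, and take the band given by Proposition \ref{choice}. For any $K\in\R$, any $b_i\in\CH^i_k$ and any linear maps $C_1:\CH^2_k\to\CH^1_k$ and $C_2:\CH^1_k\to\CH^2_k$, the following vector field on $\CH^1_k\times\CH^2_k$ is realizable:
\begin{equation}\label{X}
\left\{\begin{array}{l}
x_1'=b_1+Kd_1x_1+C_1x_2+B_1Q_1(x_1),\\[1mm]
x_2'=b_2+Kd_2x_2+C_2x_1+B_2Q_2(x_2).
\end{array}\right.
\end{equation}
\end{prop}

\Proof Normalize $d\sigma_1$ and $d\sigma_2$ to be probability measures. The space $E$ consists of the functions $\omega\varphi$ with $\varphi=h_1x_1+h_2x_2$, $x_i\in\CH^i_k$, and
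$$\langle\omega\varphi,\omega\varphi\rangle=(p-1)\e^2\left(I_1\|x_1\|^2+I_2\|x_2\|^2\right).$$
The types $(0,0)$ and $(k,k)$ are nondegenerate. We may therefore apply Lemma \ref{exp} with
$$\psi=Kh_0+h_+Y_++h_-Y_-,\qquad\eta^2=\tau\,(Y_1+Y_2),$$
where $Y_\pm\in\CH^1_k\otimes\CH^2_k$ and $Y_i\in\CH^i_k$ are arbitrary.

We evaluate (\ref{lim}) by (\ref{T}), using the fact that harmonics of degree $k$ have mean zero, and we divide its $i$-th component by $I_i$. The quadratic term gives $B_iQ_i(x_i)$, and $Kh_0$ gives $Kd_ix_i$. If $Y_\pm$ are viewed as linear maps from $\CH^2_k$ to $\CH^1_k$, the rest of $\psi$ gives the couplings
$$C_1=I_1^{-1}\left(c_1^+Y_++c_1^-Y_-\right),\qquad C_2=I_2^{-1}\left(c_2^+Y_++c_2^-Y_-\right)^{T}.$$
Since $D\neq0$, they can be prescribed independently. Since $\tau_-<0<\tau_+$, the boundary term in (\ref{lim}) adds a positive multiple of $Y_i$ to the $i$-th component, so the $b_i$ can be prescribed too.

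Consequently, in the variable $x$ defined by $\xi=\delta\omega\varphi$, the equation $\xi_t=Z$ becomes
$$\frac{dx}{dt}=-\frac{\delta}{(p-1)\e^2\kappa}\,X_\delta(x),$$
where $X_\delta$ tends to the field (\ref{X}) in $C^1_{\rm loc}$ as $\delta\to0$. We choose $\delta$ small with the sign of $\kappa$, and use the embedding (\ref{Phi}).\qeda

The next lemma shows that $Q_1$ contains all quadratic maps.

\begin{lemma}\label{alg}
Let $n\geq1$. For every large even $k$ there is a linear injection $\iota_1:\R^n\to\CH^1_k$ with the following property. For every homogeneous quadratic map $Q:\R^n\to\R^n$ there is a linear map $\pi_1:\CH^1_k\to\R^n$ such that $\pi_1\iota_1={\rm Id}$ and $\pi_1Q_1(\iota_1z)=Q(z)$.
\end{lemma}

\Proof For $\lambda\in\R$ let ${\bf e}(\lambda)=(1-\lambda^2,\,i(1+\lambda^2),\,2\lambda)\in\mathbb C^3$. Then ${\bf e}(\lambda)\cdot{\bf e}(\mu)=-2(\lambda-\mu)^2$. In particular $Y_\lambda=({\bf e}(\lambda)\cdot\sigma_1)^k$ is a complex spherical harmonic. For $\lambda\neq0$ its conjugate is a nonzero multiple of $Y_{-1/\lambda}$. Passing to Gaussian integrals and applying Wick's formula, we find for even $k$
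$$\int_{S^2}Y_\lambda Y_\mu=C(\mu-\lambda)^{2k},\qquad\int_{S^2}Y_\lambda Y_{\lambda'}Y_\mu=C'(\lambda-\lambda')^k(\mu-\lambda)^k(\mu-\lambda')^k,$$
with $C,C'\neq0$.

Consider the distinct polynomials $F(\mu)=(\mu-\lambda)(\mu-\lambda')$, where $\lambda$ and $\lambda'$, possibly equal, belong to $\{1,\dots,n,-1,\dots,-1/n\}$. For large $k$ their $k$-th powers are linearly independent. Indeed, choose a point where the $F$ do not vanish and the numbers $F'/F$ are distinct. At this point the Wronskian of the $F^k$, divided by $\prod F^k$, is a polynomial in $k$ whose leading coefficient is the Vandermonde determinant of these numbers.

Put $e_j={\rm Re}\,Y_j$ for $1\leq j\leq n$, and let $e_{jl}$, $j\leq l$, be the projection of $e_je_l$ onto $\CH^1_k$. The map $Y\mapsto\int YY_\mu$ sends the $e_j$ and the $e_{jl}$ to nontrivial combinations of pairwise disjoint families of the $F^k$. Hence all these vectors are linearly independent, and $\pi_1$ can be prescribed on them. It remains to take $\iota_1z=\sum z_je_j$.\qeda

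\subsection{Elimination of fast variables}

The class of realizable fields is invariant under linear changes of variables and closed under $C^1_{\rm loc}$ limits. It has one more stability property.

\begin{lemma}\label{slow}
Let $f,F,F_1,y_0$ be smooth. Assume that $F(z,y_0(z))=0$ and that $D_yF(z,y_0(z))$ has no eigenvalue on the imaginary axis, for every $z$. If the system
$$z'=f(z,y),\qquad y'=KF(z,y)+F_1(z,y)$$
is realizable for all large $K$, then so is $z'=f(z,y_0(z))$.
\end{lemma}

\Proof By Fenichel's theorem \cite{Fe2}, over any given ball and for large $K$, the system has a locally invariant, normally hyperbolic graph $y=y_K(z)$, and $y_K\to y_0$ in $C^1$. For fixed $K$, every sufficiently $C^1$-close vector field has, over a slightly smaller ball, a locally invariant graph which is $C^1$-close to this one \cite{Fe1}. We restrict a realization of the system to this graph.\qeda

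\begin{prop}\label{deg2}
Every polynomial vector field of degree at most $2$ on $\R^n$ is realizable, for all $n$ if $N\geq6$, and for $n=2$ if $N=5$.
\end{prop}

\Proof Take $k$ even and large. Then $\dim\CH^2_k\geq n$, and we fix linear maps $\iota_2:\R^n\to\CH^2_k$ and $\pi_2:\CH^2_k\to\R^n$ with $\pi_2\iota_2={\rm Id}$. Let $\iota_1,\pi_1$ be as in Lemma \ref{alg}, and let $A$ be any $n\times n$ matrix. In (\ref{X}) choose
$$b_2=0,\qquad C_1=\iota_1(A-Kd_1)\pi_2,\qquad C_2=-Kd_2\,\iota_2\pi_1.$$
Put $z_i=\pi_ix_i$, and use the coordinates
$$z=\frac{d_2z_1+d_1z_2}{d_1+d_2},\qquad y=\big(z_1-z_2,\ x_1-\iota_1z_1,\ x_2-\iota_2z_2\big)\in\R^n\times\ker\pi_1\times\ker\pi_2.$$
The equation for $z$ does not contain $K$. In the equation for $y$, the factor of $K$ is the linear map ${\rm diag}(d_1+d_2,d_1,d_2)$, which is hyperbolic by (\ref{nz}). By Lemma \ref{slow}, the field
$$z'=\frac{d_2\big(\pi_1b_1+Az+B_1\pi_1Q_1(\iota_1z)\big)+d_1B_2\,\pi_2Q_2(\iota_2z)}{d_1+d_2}$$
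is realizable. Since $d_2B_1\neq0$, Lemma \ref{alg} allows us to prescribe its quadratic part. The linear and constant parts are then prescribed through $A$ and $b_1$.\qeda

\subsection{Back to the singular solutions}

\noindent{\it Proof of Theorem 2.} By density we may assume that $X$ is a polynomial field, of degree $n$ say. Introduce a variable $y_\nu$ for each multi-index $\nu$ with $2\leq|\nu|\leq n$, and put $y_\nu=z^\nu$ for $|\nu|\leq1$. For $|\nu|\geq2$ choose a factorization $z^\nu=z_jz^{\nu'}$. Let $f(z,y)$ be obtained from $X(z)$ by replacing each $z^\nu$ by $y_\nu$. The system
$$z'=f(z,y),\qquad y_\nu'=K(z_jy_{\nu'}-y_\nu)$$
has degree at most $2$, so it is realizable by Proposition \ref{deg2}. Its fast part vanishes for $y_\nu=z^\nu$, and has a triangular Jacobian in $y$ with $-1$ on the diagonal. By Lemma \ref{slow}, $X$ is realizable.\qeda

\noindent{\it Proof of Corollary 1.} Embed $M$ in some $\R^d$, and extend the generator of the flow to a field $X$ for which $M$ is normally hyperbolic and attracting. Every $\tilde X$ close enough to $X$ has an invariant manifold $\tilde M$ which is $C^1$-close to $M$ \cite{Fe1}. By the structural stability of Anosov flows \cite{An}, the flow on $\tilde M$ is orbit equivalent to the given one. It has therefore no equilibrium, infinitely many periodic orbits, and an orbit whose forward limit set is $\tilde M$.

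Apply Theorem 2. By (\ref{real}), each orbit in $\tilde M$ gives a solution in the whole cone. This solution satisfies (\ref{two}), because $\Phi(\tilde M)$ is a compact subset of $\CP(S)$. Its blow-up limits again correspond to orbits in $\tilde M$, and they are not separable since $\Phi$ is injective. For the orbit with limit set $\tilde M$, the limit set of $r^\beta u(r,\cdot)$ is $\Phi(\tilde M)$.\qeda

\noindent{\it Proof of Theorem 1 for $N\geq5$.} There exist planar quadratic fields with a hyperbolic limit cycle, for instance near a nondegenerate Hopf bifurcation. Such a cycle persists under $C^1$-small perturbations, and we conclude as above by Proposition \ref{deg2}.\qeda

\section{The case $N=4$}

Here a symmetry replaces Proposition \ref{choice}, and only $\kappa\neq0$ is assumed. We fix $\e=\e_1>0$, $n_1=n_2=2$ and $\theta_0=\pi/4$. Then $w$ is even, $\Gamma_1=\Gamma_2$ and $h_2(\tau)=h_1(-\tau)$.

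\begin{lemma}\label{00}
For large $m$ the type $(0,0)$ is nondegenerate.
\end{lemma}

\Proof Let $h\not\equiv0$ be a bounded solution of (\ref{mode}) with $\gamma=0$. Then $\int gVh=0$, so $h$ vanishes at an interior point $\tau_1$. By symmetry we may assume $\tau_1\geq0$. Put $f=h/\zeta$ and $\varpi=ga\zeta^2$. From (\ref{rot}),
$$(\varpi f')'=-\gamma_{1,1}\,gs\zeta^2f\quad\text{in }(\tau_1,\tau_+).$$
Moreover $f(\tau_+)=0$, and $\varpi ff'$ vanishes at both ends. Hence $\int\varpi f'^2\leq C\int\varpi f^2$ on this interval, with $C$ independent of $m$.

The weight $\varpi$ is uniformly comparable to $w^ps\zeta^2$, and
$$\big(\ln(w^ps\zeta^2)\big)'=-p\zeta+\frac{2+p\zeta^2}{\zeta(1+\zeta^2)}\,\zeta'\geq-C\quad\text{in }(0,\tau_+).$$
Here we have used $\zeta'>0$ where $\zeta\leq1$, and $\zeta'\geq\zeta^2-C\zeta$, which follows from (\ref{zeta}), where $\zeta\geq1$. Thus $\varpi(\tau)\leq C\varpi(\tilde\tau)$ for $0<\tau<\tilde\tau<\tau_+$. By the Cauchy--Schwarz inequality, $\int\varpi f^2\leq C\tau_+^2\int\varpi f'^2$. Since $\tau_+\to0$ as $m\to\infty$, this is a contradiction for large $m$.\qeda

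\noindent{\it Proof of Theorem 1 for $N=4$.}

\Step{Step 1. Reduction to a planar system.} The function $m\mapsto\Gamma_1(m)$ is analytic on $[m_1,\infty)$ and tends to infinity. For large $k$, the function $\Gamma_1(m)-\e^2k^2$ therefore changes sign at an isolated zero $m_*$, to which Lemma \ref{00} applies. We take the corresponding band, which is $k$-resonant.

Let $\phi_1,\phi_2$ be the polar angles of $\sigma_1,\sigma_2$. We work with functions which are even and $2\pi/k$-periodic in each $\phi_i$, so that only the types $(jk,lk)$ occur. If $j+l\geq2$, then $\gamma_{jk,lk}$ is everywhere greater than $\gamma_1$ or everywhere greater than $\gamma_2$, and (\ref{quad}) is positive definite. Hence $E$ is the plane spanned by $\omega h_1\cos k\phi_1$ and $\omega h_2\cos k\phi_2$.

For $m$ near $m_*$ and $\mu$ near $0$, take
$$\eta=\left(\frac{\tau_+(m)}{\tau_+(m_*)}-1\right)\tau+\mu\cos k\phi_1\cos k\phi_2.$$
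The isometry $\Sigma(\tau,\phi_1,\phi_2)=(-\tau,\phi_2,\phi_1+\pi/k)$ commutes with $\Theta_\eta$ and acts on $E$ as a rotation of angle $\pi/2$. Consequently $Z(0,\eta)=0$, and $D_\xi Z(0,\eta)$ is the multiplication by a complex number $\nu(m,\mu)$. This is a $C^1$ function with $\nu(m_*,0)=0$.

\Step{Step 2. Crossing of the imaginary axis.} Let $\mu=0$. The shift $\phi_1\mapsto\phi_1+\pi/k$ is then an additional symmetry, which acts on $E$ as a reflection. Thus $\nu=\nu(m,0)$ is real. Since $E$ contains no nonzero $\Sigma$-invariant element, the implicit function theorem shows that (\ref{U}) has only one small $\Sigma$-invariant stationary solution. The equilibrium $\xi=0$ therefore corresponds to the separable solution with parameter $m$.

Linearizing the reduced flow at this equilibrium, we obtain a solution of the equation linearized at this separable solution. It is the product of $e^{\nu t}$ and of a function close to $h_1\cos k\phi_1$. We keep its Fourier component along $\cos k\phi_1$, and we pass to the time variable attached to $m$, which only multiplies the profile by a positive factor. We get a solution $e^{\nu t}h(\tau)\cos k\phi_1$ of the equation (\ref{lin}) relative to $m$, with $h$ bounded and positive. Testing it against the function $h_1$ relative to $m$, we find
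$$(\nu^2+\kappa\nu)\int gHhh_1\,d\tau=\big(\e^2k^2-\Gamma_1(m)\big)\int gs\,hh_1\cos^{-2}\theta\,d\tau.$$
Hence $\nu(m,0)$ changes sign at $m_*$.

\Step{Step 3. Rotation.} For $\eta^1=\cos k\phi_1\cos k\phi_2$, the solution (\ref{psi}) is odd in $\tau$. It is thus a nonzero multiple of $h_-\cos k\phi_1\cos k\phi_2$. By Lemma \ref{exp} and (\ref{T}), the two off-diagonal entries of $\partial_\mu D_\xi Z$ at $(m_*,0)$ are $c_1^-$ and $c_2^-$, up to a common nonzero factor. They are different by Lemma \ref{anti}. Therefore $\partial_\mu\,{\rm Im}\,\nu(m_*,0)\neq0$.

\Step{Step 4. End of the proof.} Choose a small interval $[m',m'']$ around $m_*$, and then a small $\mu\neq0$. By Steps 2 and 3, ${\rm Im}\,\nu(m,\mu)\neq0$ on $[m',m'']$, while ${\rm Re}\,\nu(m,\mu)$ has opposite signs at $m'$ and $m''$. The first return map $\rho\mapsto P_m(\rho)$ of $Z$ on a half-line issued from $0$ is defined for small $\rho>0$, is continuous in $m$, and satisfies
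$$\lim_{\rho\to0}\frac{P_m(\rho)}{\rho}=\exp\left(\frac{2\pi\,{\rm Re}\,\nu}{|{\rm Im}\,\nu|}\right)\quad\text{uniformly on }[m',m''].$$
For each small $\rho$ there is consequently some $m$ with $P_m(\rho)=\rho$, that is, a small non-constant periodic orbit $\xi(t)$. The function $u=r^{-\beta}\Phi_\eta(\xi(\ln r))$ is a log-periodic strongly singular solution in $C_{S_\eta}$. It is not separable because $\Phi_\eta$ is injective, and its blow-up limits are its own rescalings.\qeda

\begin{thebibliography}{99}\small

\bibitem{An} D. V. Anosov, {\it Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. {\bf 90} (1967).

\bibitem{AKW} W. Ao, S. Katayama, J. Wei, {\it Boundary singularities for the Lane--Emden equation}, arXiv:2611.09221.

\bibitem{BJV} M.-F. Bidaut-V\'eron, M. Jazar, L. V\'eron, {\it Separable solutions of some quasilinear equations with source reaction}, J. Differential Equations {\bf 244} (2008), 274--308.

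\bibitem{BPV} M.-F. Bidaut-V\'eron, A. C. Ponce, L. V\'eron, {\it Isolated boundary singularities of semilinear elliptic equations}, Calc. Var. Partial Differential Equations {\bf 40} (2011), 183--221.

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, {\it Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. {\bf 106} (1991), 489--539.

\bibitem{BT} B. Buffoni, J. Toland, {\it Analytic Theory of Global Bifurcation}, Princeton Univ. Press, 2003.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, {\it Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{Da} E. N. Dancer, {\it Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. {\bf 27} (1973), 747--765.

\bibitem{DP} E. N. Dancer, P. Pol\'a\v cik, {\it Realization of vector fields and dynamics of spatially homogeneous parabolic equations}, Mem. Amer. Math. Soc. {\bf 140} (1999).

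\bibitem{Fe1} N. Fenichel, {\it Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. {\bf 21} (1971), 193--226.

\bibitem{Fe2} N. Fenichel, {\it Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations {\bf 31} (1979), 53--98.

\bibitem{GS} B. Gidas, J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{Ki} K. Kirchg\"assner, {\it Wave-solutions of reversible systems and applications}, J. Differential Equations {\bf 45} (1982), 113--127.

\bibitem{Mi} A. Mielke, {\it Reduction of quasilinear elliptic equations in cylindrical domains with applications}, Math. Methods Appl. Sci. {\bf 10} (1988), 51--66.

\bibitem{Po} P. Pol\'a\v cik, {\it Realization of any finite jet in a scalar semilinear parabolic equation on the ball in $\R^3$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 18} (1991), 83--102.

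\bibitem{PV} A. Porretta, L. V\'eron, {\it Separable solutions of quasilinear Lane--Emden equations}, J. Eur. Math. Soc. {\bf 15} (2013), 755--774.

\bibitem{Se} J. Serrin, {\it Local behavior of solutions of quasi-linear equations}, Acta Math. {\bf 111} (1964), 247--302.

\bibitem{SZ} J. Serrin, H. Zou, {\it Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. {\bf 189} (2002), 79--142.

\bibitem{Va} S. A. Vakulenko, {\it Dissipative systems generating any structurally stable chaos}, Adv. Differential Equations {\bf 5} (2000), 1139--1178.

\bibitem{XY} M. Xu, H. Yang, {\it Isolated singularities of weak solutions to the quasilinear Lane--Emden equation}, arXiv:2611.30803.

\bibitem{Ya} H. Yang, {\it Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, arXiv:2611.09440.

\end{thebibliography}
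\end{document}
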